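# On the minimal volume and the optimal birationality bound for klt Calabi–Yau surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a big Weil divisor $N$ on a klt Calabi–Yau surface has volume at least $1/600$, and that $|mN|$ defines a birational map for every $m\ge 69$. Both constants are optimal. They are attained on a log Enriques surface of index 5, which we prove to be the only klt Calabi–Yau surface carrying an ample Weil divisor of volume less than $1/462$.

## Introduction

All varieties are complex, and Weil divisors have integer coefficients. A *klt Calabi–Yau surface* is a normal projective surface $Z$ with only quotient singularities and with $K_Z\equiv 0$. Those of irregularity zero are the *log Enriques surfaces*. The *index* $I$ of $Z$ is the order of $K_Z$ in the class group. It gives rise to the *canonical cover* $\pi:S\to Z$, which has the following properties (see [Z], [Bl]):

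1. $K_S\sim 0$, and $S$ is an abelian surface or a K3 surface with Du Val points;
2. $Z=S/G$, where $G$ is cyclic of order $I$ and acts freely outside a finite set;
3. $G$ acts faithfully on $H^0(S,K_S)$.

Birkar [Bi, Corollary 1.4] proved that in each dimension there is a number $m_0$ such that $|mN|$ is birational for all $m\ge m_0$ and all big Weil divisors $N$ on klt Calabi–Yau varieties. In particular $\operatorname{vol}(N)$ is bounded away from zero. For smooth surfaces this goes back to Reider [R], and for terminal threefolds to Jiang [J]. The general proof does not identify the constants, which leaves the following problem.

**Question.** *In dimension two, what are the least volume and the least $m_0$?*

For K3 surfaces with Du Val points the least volume is $1/330$, attained by $X_{66}\subset\mathbb P(5,6,22,33)$; see Brown [Br] and Esser–Totaro–Wang [ETW1]. For klt Calabi–Yau surfaces, the largest index $19$ and the smallest minimal log discrepancy $1/13$ were found in [ETW2]. Zhu [Zhu] gave explicit estimates for divisors with at least two sections. Bie [Bie1, Bie2] gave explicit bounds for $\varepsilon$-lc log Calabi–Yau surfaces, of order $\varepsilon^9$ for the volume and $\varepsilon^{-11/2}$ for $m_0$, up to logarithms. These apply here with $\varepsilon=1/13$, but do not yield the optimal values.

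We answer both parts of the Question.

**Main Theorem.** *Let $N$ be a big Weil divisor on a klt Calabi–Yau surface $Z$.*

(1) [Volume] $\operatorname{vol}(N)\ge 1/600$.

(2) [Birationality] *$|mN|$ defines a birational map for every $m\ge 69$.*

(3) [Sharpness] *There is a log Enriques surface $Z_0$ of index 5 with an ample Weil divisor $A_0$ such that $A_0^2=1/600$ and $|68A_0|$ is not birational.*

(4) [Uniqueness] *If $N$ is ample and $N^2<1/462$, then there is an isomorphism $Z\simeq Z_0$ under which $N\sim A_0+jK_{Z_0}$ for some $j$.*

In §1 we construct $(Z_0,A_0)$ and compute its linear systems. In §2 we use the Lefschetz formula to bound the singularities of $S$ in terms of $I$, and attach a basket to a polarisation. In §3 we rule out all but a few baskets of small volume by quadratic congruences. The outcome, Proposition (3.4), is the central result and gives (1). In §4 we combine it with a theorem of Reider type to obtain (2). In §5 we prove (4) by the Torelli theorem. No computer classification is used.

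## Notation

From §2 on, $A$ is an ample Weil divisor on a klt Calabi–Yau surface $Z$. We write:

- $g$ for the generator of $G$ which multiplies a nonzero $\omega\in H^0(S,K_S)$ by $e^{2\pi i/I}$;
- $\Sigma\subset S$ for the finite set of points with nontrivial stabiliser;
- $\nu:X\to S$ for the minimal resolution;
- $n_P$ for the number of exceptional curves over $P\in S$;
- $d_P$ for the order of the analytic local class group at $P$, which is $n+1$, $4$, $9-n$ for the types $A_n$, $D_n$, $E_n$;
- $H=\pi^*A$, $\;v=H^2$, and $V=1/A^2=I/v$;
- $R$ for the denominator of $v$ in lowest terms.

We denote by $\sigma(R)$ the sum of the maximal prime power divisors of $R$. We denote by $L(k)$ the largest least common multiple of positive integers with sum at most $k$. For $k=0,1,\dots,11$ its values are
$$1,\ 1,\ 2,\ 3,\ 4,\ 6,\ 6,\ 12,\ 15,\ 20,\ 30,\ 30.$$

## §1. Construction of the extremal surface

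**Definition (1.1).** Give $w,z,y,x$ the degrees $3,5,16,24$, and put
$$F=x^2+y^3+yw^9z+wz^9,\qquad \mathcal R=\mathbb C[w,z,y,x]/(F),\qquad S_0=\operatorname{Proj}\mathcal R .$$
Let a primitive fifth root of unity $\zeta$ act by $(w,z,y,x)\mapsto(\zeta w,\zeta z,y,x)$, and let $Z_0$ be the quotient of $S_0$. The *character* of a monomial is the sum of its exponents of $w$ and $z$, modulo 5. Let $\mathcal R_{m,j}$ be the span of the monomials of degree $m$ and character $j$.

**Proposition (1.2).** *$Z_0$ is a log Enriques surface of index 5. It has an ample Weil divisor $A_0$ with $A_0^2=1/600$ and $H^0(mA_0)=\mathcal R_{m,0}$. Each space $H^0(mA_0+iK_{Z_0})$ is one of the $\mathcal R_{m,j}$.*

*Proof.* Call the last three terms of $F$ $M_1,M_2,M_3$. At a singular point of the cone $F=0$ we have $x=0$ and
$$3M_1+M_2=9M_2+M_3=M_2+9M_3=0.$$
Hence $y=0$, and then $z=0$ by $\partial F/\partial w=0$. Along the punctured $w$-axis the transversal quadratic part $x^2+w^9yz$ is nondegenerate. So the punctured cone has only transversal $A_1$ singularities, and $\mathcal R$ is normal.

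The group $\mathbb C^*$ acts freely on the cone outside three curves. Hence $S_0$ is klt, $H^0(\mathcal O(m))=\mathcal R_m$, and $K_{S_0}\sim\mathcal O(48-3-5-16-24)$ is trivial. Also $H^1(\mathcal O_{S_0})=0$, since $S_0$ is a weighted hypersurface.

The generator multiplies the 2-form by $\zeta^2$. At a fixed point it agrees with some $\lambda\in\mathbb C^*$. If $(x,y)\ne0$, then $\lambda^{48}=1$, which forces $w=z=0$. If $x=y=0$, then $wz^9=0$. Thus there are at most three fixed points, and the first assertion follows.

Let $A_0$ be the divisor whose pullback is the divisor of $w^{12}/z^7$, an invariant rational section of $\mathcal O(1)$. The assertions on sections follow, and
$$A_0^2=\frac15\cdot\frac{48}{3\cdot5\cdot16\cdot24}=\frac1{600}.\qquad\square$$

**Proposition (1.3).** *The map on $Z_0$ given by $\mathcal R_{m,j}$ is birational for all $m\ge69$ and all $j$. The map given by $\mathcal R_{68,0}$ is not birational.*

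*Proof.* Put $t=y^2/(w^9z)$ and $u=yw^8/z^8$. Since $u^2/t=w^{25}/z^{15}$, these generate the Laurent monomials in $w,z,y$ of degree and character zero. Moreover
$$x^2=-wz^9(1+u+tu).$$
So $\mathbb C(Z_0)$ is a quadratic extension of $\mathbb C(t,u)$. It is generated by any Laurent monomial of degree and character zero in which $x$ has exponent one.

The monomials of exponent at most one in $x$ form a basis of $\mathcal R$. Those in $\mathcal R_{68,0}$ are
$$w^{16}z^4,\qquad y^2w^7z^3,\qquad xw^3z^7 .$$
Their ratios are $t$ and $\psi=xz^3/w^{13}$, and $\psi^2=-t(1+u+tu)/u^2$ has degree 2 in $u$. Hence $[\mathbb C(Z_0):\mathbb C(t,\psi^2)]=4$, and so $\mathbb C(t,\psi)\ne\mathbb C(Z_0)$.

For the first assertion we use the following monomials.

| degree | $j=0$ | $1$ | $2$ | $3$ | $4$ |
|---|---|---|---|---|---|
| 29 | | $xz$ | $w^3z^4$ | $ywz^2$ | $w^8z$ |
| 30 | $w^{10}$ | $z^6$ | $xw^2$ | $w^5z^3$ | $yw^3z$ |
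| 31 | $yw^5$ | | $w^2z^5$ | $yz^3$ | $w^7z^2$ |
| 34 | $w^8z^2$ | $yw^6$ | $xz^2$ | $w^3z^5$ | $ywz^3$ |
| 45 | $w^{15}$ | $w^5z^6$ | $yw^3z^4$ | $w^{10}z^3$ | $z^9$ |
| 46 | $w^2z^8$ | $yz^6$ | $w^7z^5$ | $yw^5z^3$ | $w^{12}z^2$ |
| 47 | $w^{14}z$ | $w^4z^7$ | $yw^2z^5$ | $w^9z^4$ | $yw^7z^2$ |

Multiplying by $w$ and $z$, we obtain every character in each degree $\ge33$, and every character except 1 in degree 32. In each degree $\ge45$ we obtain every character without using $x$.

Let $m\ge69$, and let $\mathcal K$ be the field generated by ratios of elements of $\mathcal R_{m,j}$. Since $m-24\ge45$, this space contains monomials with exponent 0 and with exponent 1 in $x$. It also contains a pair $M\cdot\{y^2,w^9z\}$ with $M$ a monomial, so $t\in\mathcal K$. It remains to see that $u\in\mathcal K$.

A pair $M\cdot\{yw^8,z^8\}$ is available unless $(m,j)=(69,3)$, $(72,4)$ or $(71,4)$. In the first two cases we use $w^6$ or $w^7$ times the pair $\{yz^7,w^{17}\}$, whose ratio is $t/u$. In the last case the ratio of $xyw^7z^2$ to $w^{12}z^7$ has square $-t(1+u+tu)$, which is linear in $u$. $\square$

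This proves the Main Theorem (3).

## §2. The canonical cover and its basket

**Note (2.1).** It is enough to treat ample divisors. Indeed, take an effective $D\sim_{\mathbb Q}N$, and let $f:Z\to Z'$ be the log canonical model of $(Z,\varepsilon D)$ for small $\varepsilon>0$. Then $Z'$ is a klt Calabi–Yau surface, $A=f_*N$ is ample, and $N-f^*A$ is effective and exceptional. So $H^0(mN)=H^0(mA)$ for all $m\ge 0$.

If $S$ is abelian, then $v\ge2$ and $\varphi(I)\le b_2(S)=6$, so $V\le9$. For the rest of §2 and in §3 we assume that $X$ is a K3 surface.

Define the *weight* of $P\in S$ to be $w(P)=n_P+1$ if $P\in\Sigma$, and $w(P)=n_P$ otherwise. The next lemma is an Euler number count of the kind used in [Z] and [Bl] to study the index.

**Lemma (2.2).** *Let $I\ge2$, and let $k\ge1$ be the multiplicity of the eigenvalue $e^{2\pi i/I}$ of $g$ on $H^2(S,\mathbb C)$. Then*
$$\sum_{P\in S}w(P)=24-kI .$$

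*Proof.* The space $H^*(S,\mathbb C)$ lies in even degrees and has dimension $24-\sum n_P$. By the Lefschetz formula, each nontrivial element of $G$ has the same trace on it as on the permutation module $\mathbb C[\Sigma]$. So the difference of the two characters is a multiple of the regular character. No faithful character occurs in $\mathbb C[\Sigma]$, so this multiple is $k$. Now compare dimensions. $\square$

We use Reid's baskets (see [ABR]). A *basket* $\mathcal B$ is a finite list of pairs $(r,b)$ of coprime integers with $0<b\le r/2$. We call $r$ the *order* of the pair, and put
$$q(\mathcal B)=\sum\frac{b(r-b)}r,\qquad \ell(\mathcal B)=\sum r .$$
We call $\ell(\mathcal B)$ the *length*, and say that $\mathcal B$ *represents* $v$ if $v\equiv q(\mathcal B)\pmod{2\mathbb Z}$.

**Lemma (2.3).** *There are baskets $\mathcal B_P$, for $P\in\operatorname{Sing}S$, whose union represents $v$. Every order in $\mathcal B_P$ divides $d_P$, and*
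$$\ell(\mathcal B_P)\le n_P+1,\qquad \sum_{\mathcal B_P}(r-1)\le n_P .$$

*Proof.* Write $\nu^*H=h+\sum\theta_P$, where $h$ is the strict transform and $\theta_P$ lies in the dual of the root lattice at $P$. As $h^2$ is even, $v\equiv-\sum\theta_P^2 \pmod 2$. The value of $-\theta_P^2$ modulo 2 depends only on the class of $\theta_P$ in the discriminant group. For the zero class take $\mathcal B_P$ empty. Otherwise take the following.

| point and class | $-\theta_P^2 \bmod 2$ | $\mathcal B_P$ |
|---|---|---|
| $A_n$, class $\pm b(n+1)/r$ | $\frac{n+1}r\cdot\frac{b(r-b)}r$ | $(n+1)/r$ copies of $(r,b)$ |
| $D_n$, vector | $1$ | two copies of $(2,1)$ |
| $D_n$, spinor, $n$ even | $n/4$ | $n/2$ copies of $(2,1)$ |
| $D_n$, spinor, $n$ odd | $n/4$ | $(4,1)$ and $(n-3)/2$ copies of $(2,1)$ |
| $E_6$ | $4/3$ | two copies of $(3,1)$ |
| $E_7$ | $3/2$ | three copies of $(2,1)$ |

Each row has the required properties. $\square$

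**Lemma (2.4).** *Let $I\ge5$ be odd, and let $W$ be the total weight of $\operatorname{Sing}S$. Then $v$ is represented by a basket of length at most $W$. If $G$ has a free orbit of singular points, the length can be taken less than $W$.*

*Proof.* At points of $\Sigma$ we keep $\mathcal B_P$. A free orbit has weight $In_P\le19$, so it is of type $A_1$, $A_2$ or $A_3$. It contributes to $v$ a multiple of $1/2$, $2/3$ or $1/4$ respectively. Using the pairs $(2,1),(3,1),(4,1)$, we can represent this contribution with length at most $6$, $6$ or $10$. This is less than $In_P$, except for $I=5$ and type $A_1$. There the contribution is $0$ or $5/2$, and length 2 suffices. $\square$

## §3. Polarisations of small volume

The first three lemmas are purely arithmetic. In them $\mathcal B$ is any basket representing a positive rational number $v$ with denominator $R$. Each maximal prime power divisor of $R$ divides some order, so $\sigma(R)\le\ell(\mathcal B)$.

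Call a prime power $\mu=p^a$ *isolated* in $\mathcal B$ if exactly one pair has order divisible by $p$, and that order is $\mu$.

**Lemma (3.1).** *If $v=1/R$ and $(R,\mu)$ occurs in the following tables, then $\mu$ is not isolated.*

| $R$ | 88 | 90 | 90 | 105 | 110 | 126 | 132 | 140 | 156 | 165 |
|---|---|---|---|---|---|---|---|---|---|---|
| $\mu$ | 8 | 5 | 9 | 7 | 5 | 7 | 11 | 5 | 3 | 5 |
| $-R/\mu \bmod \mu$ | 5 | 2 | 8 | 6 | 3 | 3 | 10 | 2 | 2 | 2 |

| $R$ | 168 | 180 | 210 | 252 | 390 | 420 | 462 | 630 | 660 | 840 |
|---|---|---|---|---|---|---|---|---|---|---|
| $\mu$ | 8 | 4 | 7 | 7 | 5 | 7 | 11 | 9 | 5 | 7 |
| $-R/\mu \bmod \mu$ | 3 | 3 | 5 | 6 | 2 | 3 | 2 | 2 | 3 | 6 |

*Proof.* If $\mu$ is isolated, with pair $(\mu,b)$, then $1/R+b^2/\mu$ is $p$-integral. So $-R/\mu$ is a square modulo $\mu$. None of the listed residues is a square. $\square$

**Lemma (3.2).** *If $\ell(\mathcal B)\le17$, then $v\ge1/42$.*

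*Proof.* Suppose that $v<1/42$. Each pair contributes between $1/2$ and $r/4$ to $q(\mathcal B)$. So $q(\mathcal B)$ is $2+v$ or $4+v$.

*Case 1: $q(\mathcal B)=2+v$.* If every $b$ is 1, then $v=-2+\sum(1-1/r)\ge1/42$ by Hurwitz's bound. A pair with $b\ge2$ contributes at least $6/5$. So there is exactly one such pair, and at most one other pair $(r',1)$. If there is no other pair, then $v\ge1/17$. Otherwise the first pair contributes less than $3/2+1/42$, so it is $(5,2)$ or $(7,2)$. Then $v=1/5-1/r'$ or $3/7-1/r'$, and $v\ge1/30$.

*Case 2: $q(\mathcal B)=4+v$.* Now $\ell(\mathcal B)=17$, and
$$4v=1-s,\qquad s=\sum\frac{(r-2b)^2}{r}<1 .$$
The possible nonzero terms of $s$ are $1/r$ ($r$ odd), $4/r$ ($r=8,12,16$) and $9/r$ ($r=11,13,17$). We use $s<1$ and $\sum r=17$.

- Suppose some $r\ge11$. The other nonzero terms add up to $0$, $1/5$, $1/3$ or $2/3$. The value $1/5$ requires $r\le12$, and $2/3$ requires $r=11$. This gives $s\le9/11$.
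- Suppose $r=8$ occurs. Then at most one other term is nonzero, and $s\le1/2+1/3$.
- Otherwise all nonzero terms are $1/r$ with $r$ odd. There are at most three of them, and $s\le1/3+1/3+1/5$.

So $s\le13/15$ and $v\ge1/30$. Both cases contradict our assumption. $\square$

**Lemma (3.3).** *If $\ell(\mathcal B)\le19$ and $v<1/84$, then $v=1/120$ and $\mathcal B$ is*
$$\mathcal B_0=\{(3,1),(3,1),(5,1),(8,3)\}.$$

*Proof.* The integers $R>84$ with $\sigma(R)\le19$ are the following.

| $R$ | 88 | 90 | 105 | 110 | 120 | 126 | 132 | 140 | 165 | 168 | 180 | 210 | 420 |
|---|---|---|---|---|---|---|---|---|---|---|---|---|---|
| $19-\sigma(R)$ | 0 | 3 | 4 | 1 | 3 | 1 | 1 | 3 | 0 | 1 | 1 | 2 | 0 |

The numerator of $v$ is prime to $R$ and less than $R/84$, so $v=1/R$.

**Claim.** *Let $\mu=p^a\ge3$ be a maximal prime power divisor of $R$ which is not isolated, and put $e=\ell(\mathcal B)-\sigma(R)$. Then either $e\ge p$, or else $R\equiv2\pmod 4$, the order $2\mu$ occurs, and $e\ge\mu-2$.*

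Assign each maximal prime power divisor of $R$ to a pair whose order it divides. Each order is at least the sum of the numbers assigned to it, and $e$ is the total excess. A second order divisible by $p$ has excess at least $p$. If the order carrying $\mu$ is $t\mu$ with $t\ge3$, its excess is at least $(t-1)\mu-t\ge2\mu-3\ge p$. If $t=2$, its excess is $\mu$, or $\mu-2$ when 2 is also assigned to it. This proves the Claim.

The Claim and (3.1) exclude every $R$ other than 90 and 120. For $R=90$, applied with $\mu=5$, they force the orders to be $9$ and $10$. Then 9 is isolated, contrary to (3.1).

Let $R=120$. The length bound forces the orders 8 and 5 to occur. The remaining orders are $\{3\}$, $\{2,3\}$, $\{3,3\}$ or $\{6\}$. The contributions to $120\,q(\mathcal B)$ are:

- $105$ or $225$ from the order 8;
- $96$ or $144$ from the order 5;
- $80$, $140$, $160$ or $100$ from the rest.

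The only sum congruent to 1 modulo 240 is $225+96+160$. $\square$

We now return to $(Z,A)$.

**Proposition (3.4).** *If $V>380$, then one of the following holds.*

(a) *$I=3$, $V=420$, and $\Sigma$ consists of three points, of types $A_3$, $A_6$, $A_9$.*

(b) *$I=5$, $V\le420$, and $\Sigma$ contains at most one smooth point of $S$.*

(c) *$I=11$ or $13$, and $V\le462$.*

(d) *$I=5$, $V=600$ and $k=1$. Moreover $\Sigma=\operatorname{Sing}S$ is of type $A_4+A_7+A_5$ or $A_4+A_7+2A_2$, and $\bigcup\mathcal B_P=\mathcal B_0$.*

*Proof.* We separate four cases according to the index.

*Case 1: $I\ge5$ is odd.* By (2.2) and (2.4), $v$ is represented by a basket of length at most $24-I$. For $I\ge13$ we get $V\le I\,L(24-I)$. This is 390 for $I=13$ and at most 300 for $I\ge15$. For $I=7,9,11$, Lemma (3.2) gives $V\le294,\ 378,\ 462$.

Let $I=5$. If $\Sigma$ contained two smooth points, then $W\le17$ and $V\le210$. So (b) holds unless $v<1/84$. In that case (3.3) shows that $\mathcal B_0$ is the only basket of length at most 19 representing $v$. It has length 19. Hence $k=1$, there is no free orbit of singular points, $\Sigma=\operatorname{Sing}S$, and $\ell(\mathcal B_P)=n_P+1$ for all $P\in\Sigma$. The table in (2.3) now gives (d).

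*Case 2: $I$ is even.* Put $\iota=g^{I/2}$. We recall why a point of type $A_n$ fixed by $\iota$ has $n$ odd (cf. [Z, Lemma 3.1], [OZ1, Lemma (2.7)]). Since $\iota^*\omega=-\omega$, the fixed locus $X^\iota$ is a disjoint union of smooth curves, and these are exceptional. If $n\ge 2$ and $\iota$ reversed the chain, it would fix a point of the chain but no component pointwise, which is impossible. So all components are stable. By the Lefschetz formula on the chain, $n+1$ is twice the number of fixed components.

For an orbit $O$ of singular points put $d'(O)=d_P/\gcd(d_P,2)$, where $P\in O$. Then $R$ divides $2\operatorname{lcm}d'(O)$. If $I\ge4$, the weight of $O$ is at least $2d'(O)$:

- if $\iota$ fixes $P$, this follows from the above for type $A$, and is immediate for types $D$ and $E$;
- if $P\in\Sigma$ is moved by $\iota$, the weight is at least $2(n_P+1)$;
- if $O$ is free, the weight is at least $4n_P$.

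So (2.2) gives $V\le 2I\,L(12-I/2)\le240$.

If $I=2$, the weight is at least $2(d'(O)-1)$. Thus $\sum(d'(O)-1)\le11$, which gives $\operatorname{lcm}d'(O)\le84$ and $V\le336$. So Case 2 does not occur.

*Case 3: $I=1$.* Here $R>380$ and $\sum(r-1)\le\sum n_P\le19$. The maximal prime power divisors $\mu$ of $R$ therefore satisfy $\sum(\mu-1)\le19$. This leaves
$$R=390,\ 420,\ 462,\ 630,\ 660,\ 840,$$
and in each case $v=1/R$. For $R\ne420$ we have $\sum(\mu-1)=19$, so every $\mu$ is isolated. For $R=420$ the sum is 15, and 7 is isolated, since otherwise $\sum(r-1)\ge15+6$. Both conclusions contradict (3.1).

*Case 4: $I=3$.* The locus $X^g$ consists of $c$ exceptional curves and some isolated points. We use two facts from [OZ1, Lemma (2.6)]:

- the number of isolated points is $c+3$;
- every $g$-stable smooth rational curve is fixed pointwise or meets a fixed curve.

Let $f$ be the number of free orbits of exceptional curves. The eigenvalue $e^{2\pi i/3}$ has multiplicity $k+f$ on $H^2(X,\mathbb C)$. So the Lefschetz formula reads $3c+3=24-3(k+f)$, and $c+f\le6$.

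For an orbit $O$ of singular points, let $\kappa(O)$ be its contribution to $c+f$, and let $d(O)=d_P$ for $P\in O$. If $O$ is free, then $\kappa(O)=n_P$. If $O$ is a fixed point, the second fact gives $n_P\le3\kappa(O)$ for type $A$, and $n_P\le3\kappa(O)+1$ in general. In all cases
$$d(O)\le3\kappa(O)+1,\qquad\sum\kappa(O)\le6 .$$

Now $R\ge127$ divides $\operatorname{lcm}d(O)$. Sorting by the largest $d(O)$, we find two possibilities.

(i) The list of the $d(O)$ is one of
$$(13,4,3),\ (11,4,3),\ (10,7,4),\ (10,7,3),\ (9,7,4),\ (9,5,4),\ (8,7,3),$$
and $R=156,\,132,\,140,\,210,\,252,\,180,\,168$ respectively. Every $\kappa(O)$ has the least value allowed, so every $O$ is a fixed point. It is of type $A_{d(O)-1}$, because a point $D_4$ cannot supply the factor 4 of $R$.

(ii) All $d(O)\le7$, and $R=140$, $210$ or $420$. The values 5 and 7 each occur for exactly one orbit, and these two orbits are fixed points.

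In all these cases $v=1/R$, as the numerator is prime to $R$ and less than $3R/380$. The prime power listed in (3.1) is isolated, except for the list $(10,7,4)$. In that case the points $A_9,A_6,A_3$ already have total weight 21, so they exhaust $\Sigma$. This is (a). $\square$

Together with (2.1), this proves the Main Theorem (1).

## §4. Effective birationality

We use Reider's theorem in the form which holds on normal surfaces. The method there is due to Sakai [S]. The statement below is the case of two distinct smooth points and a nef divisor in [E, Theorem 1.4].

**Theorem (4.1).** *Let $D$ be a nef Weil divisor with $D^2>8$ on a normal projective surface $Z$, and let $p\ne p'$ be smooth points. Suppose that $H^0(K_Z+D)\to\mathbb C_p\oplus\mathbb C_{p'}$ is not surjective. Then there is an effective Weil divisor $C$ through $p$ or $p'$ such that $(D-C)\cdot C\le2$ and $D-2C$ is big.*

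**Lemma (4.2).** *Let $C_0\subset Z$ be an irreducible curve through a very general point, with $A\cdot C_0<1/8$. Then $C_0^2\ge1/2$. Moreover $C_0^2\ge3/5$ in the cases* (3.4)(a), (b), *and $C_0^2\ge8/11$ in the case* (3.4)(c).

*Proof.* Let $f:Y\to Z$ be the minimal resolution. Write $f^*K_Z=K_Y+B$ and $f^*C_0=\widetilde C+\Gamma$, where $\widetilde C$ is the strict transform. The coefficients of $B$ lie in $[0,1)$, and they are positive exactly over the non-Du Val points, that is, over $\pi(\Sigma)$.

There are only countably many negative curves, so $\widetilde C^2\ge0$. Since $C_0^2=\widetilde C^2+\Gamma\cdot\widetilde C$, we may assume $\widetilde C^2=0$. Then $C_0^2=-\Gamma^2$, and adjunction gives $B\cdot\widetilde C=0$ or $2$. The curve $C_0$ passes through a singular point, because $A\cdot C_0$ is not an integer.

*Case 1: $B\cdot\widetilde C=0$.* The singular points on $C_0$ are Du Val. Each contributes at least $1/2$ to $-\Gamma^2$, as this is the least norm in the dual of a root lattice. With two such points we are done. Suppose there is only one, and that we are in (a), (b) or (c). Its preimage is a free orbit, so $n_P\le7$ and $d_P\le8$ by (2.2). Then $A\cdot C_0\in\frac1{d_P}\mathbb Z$ is at least $1/8$, a contradiction.

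*Case 2: $B\cdot\widetilde C=2$.* Now $\widetilde C$ is a fibre of one of the countably many rulings of $Y$. So it meets the exceptional divisor transversally, say at $y_1,\dots,y_s$. Let $y_i$ lie on a component $E_i$ with $E_i^2=-e_i$, having coefficient $\beta_i$ in $B$ and $c_i$ in $\Gamma$. Since $\sum\beta_i=2$, at least three of the $\beta_i$ are positive.

Intersecting $f^*K_Z$ and $f^*C_0$ with $E_i$ gives $\beta_i\ge1-2/e_i$ and $c_i\ge1/e_i$. Hence
$$C_0^2=\sum c_i\ge\sum\frac{1-\beta_i}2=\frac{s-2}2\ge\frac12 .$$

For the sharper bounds, note that $C_0^2=-2+\sum(\beta_i+c_i)$, and that $\beta_i+c_i$ is the coefficient of the different at $y_i$. By [Kol, §3.3 and §4.1] it is at least 1, unless $(Z,C_0)$ is plt at $f(y_i)$. In the plt case $C_0$ has one branch there, and the coefficient is $1-1/o$, where $o$ is the order of the local fundamental group.

We apply this to three indices with $\beta_i>0$. As $I$ is prime, $o$ is $I$ times the order of the local fundamental group at the corresponding point of $\Sigma$. In the cases (a), (b), (c) we obtain respectively
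$$C_0^2\ge1-\tfrac1{12}-\tfrac1{21}-\tfrac1{30},\qquad C_0^2\ge 1-\tfrac15-\tfrac1{10}-\tfrac1{10},\qquad C_0^2\ge 1-\tfrac3{11}.\qquad\square$$

**Proposition (4.3).** *If $V\ne600$, then $|mA|$ is birational for all $m\ge69$.*

*Proof.* Suppose it is not. Then we can find two distinct points, each very general, which $|mA|$ does not separate. Put $D=mA-K_Z$. By (3.4) we have $D^2\ge69^2/462>8$, so (4.1) gives a divisor $C$.

Put $\xi=V\,(A\cdot C)$. Since $D-2C$ is big, $\xi<m/2$. The Hodge index theorem gives $C^2\le\xi^2/V$, and therefore
$$\xi(m-\xi)\le2V.$$
In particular $A\cdot C<4/m<1/8$. Thus (4.2) applies to a component $C_0$ of $C$ through one of the two points.

Let $\gamma$ be the resulting lower bound for $C_0^2$. The Hodge index theorem gives $\sqrt{\gamma V}\le V(A\cdot C_0)\le\xi$. The function $\xi(m-\xi)$ increases for $\xi<m/2$, so the displayed inequality also holds with $\sqrt{\gamma V}$ in place of $\xi$. This means that
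$$m^2\le\frac{(2+\gamma)^2}{\gamma}\,V .$$
By (3.4) and (4.2), the right side is bounded as follows.

| case | $\gamma$ | $V\le$ | $m^2\le$ |
|---|---|---|---|
| $V\le380$ | $1/2$ | 380 | 4750 |
| (a), (b) | $3/5$ | 420 | 4732 |
| (c) | $8/11$ | 462 | 4725 |

Each row contradicts $m^2\ge69^2=4761$. $\square$

## §5. Uniqueness of the extremal surface

It remains to treat the case (3.4)(d).

**Proposition (5.1).** *If $V=600$, then there is an isomorphism $Z\simeq Z_0$ under which $A\sim A_0+jK_{Z_0}$ for some $j$.*

*Proof.* We show that the lattice data of $(X,g,H)$ are uniquely determined, and then apply the Torelli theorem. See [H] for the lattice theory and the Torelli theorem used here. Step 1 recovers a known uniqueness statement for K3 surfaces with an automorphism of order 5 ([Kon], [OZ2]); we include the short argument.

**Step 1.** *The automorphism $g$ acts trivially on $\operatorname{Pic}X$, which has rank 18 and discriminant 5. The transcendental lattice $T$, together with the action of $g$, is unique up to isomorphism.*

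All singular points of $S$ are fixed and of type $A$, and $g$ has odd order. So all exceptional curves are stable. Since $k=1$, the orthogonal complement of $H^2(X,\mathbb Z)^g$ is a module of rank one over $\mathbb Z[\zeta]$, where $\zeta=e^{2\pi i/5}$. It contains the primitive $g$-stable lattice $T$, and so equals $T$.

As $\mathbb Z[\zeta]$ is principal, we may write $T=\mathbb Z[\zeta]$, with $g$ acting as $\zeta$ and with the form $\operatorname{Tr}(\alpha x\bar y)$ for some $\alpha\in\mathbb Q(\sqrt5)$. Its discriminant is 125 times a rational square, so it is not 1. The module $T^*/T$ is cyclic over $\mathbb Z[\zeta]$. It is killed by $1-\zeta$, since $g$ acts trivially on $\operatorname{Pic}X$. Hence $T^*=(1-\zeta)^{-1}T$. So the discriminant is 5, and the ideal $(\alpha)$ is determined.

The signs of $\alpha$ at the two real places are also determined, because $T$ has signature $(2,2)$ and $\omega$ is a $\zeta$-eigenvector. So $\alpha$ is unique up to a totally positive unit. In $\mathbb Q(\sqrt5)$ such a unit is a square, and it is absorbed by changing the generator of $T$.

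**Step 2.** *There is a primitive sublattice $\Lambda\subset\operatorname{Pic}X$ of rank 16 and discriminant 3, containing a class $h$ with $\nu_*h=H$, such that the triple $(\Lambda,h,\nu^*H)$ depends only on $\mathcal B_0$.*

Adding exceptional curves to the strict transform of $H$, we choose $h$ so that on each exceptional chain it has degree 1 on one curve and degree 0 on the others. For type $A_4+A_7+2A_2$, each pair $(r,b)$ of $\mathcal B_0$ then corresponds to a chain $A_{r-1}$, with $h$ meeting its $b$-th curve.

For a point $A_5$ with chain $C_1,\dots,C_5$, we may assume $h\cdot C_2=1$. We replace this chain by the two orthogonal chains of roots
$$(C_1+C_2,\ C_3),\qquad (C_2+C_3+C_4,\ C_5).$$
The class $h$ has degrees $(1,0)$ on each. The part of $\nu^*H-h$ over this point is
$$\tfrac13(2C_1+4C_2+3C_3+2C_4+C_5),$$
which lies in their rational span.

In both cases let $\Lambda$ be generated by $h$ and the four chains. Then $\nu^*H$ is the projection of $h$ orthogonal to the chains, and $h^2=v-q(\mathcal B_0)=-4$. So the Gram matrix is determined, and the discriminant is $3\cdot3\cdot5\cdot8\cdot v=3$. This is squarefree, so $\Lambda$ is primitive.

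**Step 3.** *The inclusion $\Lambda\subset\operatorname{Pic}X$ is unique up to an isometry which is the identity on $\Lambda$.*

The lattice $\Lambda^\perp$ is even and negative definite of rank 2. The index $i$ of $\Lambda\oplus\Lambda^\perp$ in $\operatorname{Pic}X$ divides 3, and $3\det\Lambda^\perp=5i^2$. So $i=3$ and $\det\Lambda^\perp=15$. There are two such lattices:
$$-\begin{pmatrix}2&1\\1&8\end{pmatrix},\qquad-\begin{pmatrix}4&1\\1&4\end{pmatrix}.$$
Their discriminant forms take the different values $-4/3$ and $-2/3$ modulo 2 on elements of order 3. This value is prescribed by the gluing with $\Lambda$, so $\Lambda^\perp$ is determined. The two possible gluings are exchanged by $-1$ on $\Lambda^\perp$.

**Step 4.** *Conclusion.*

Steps 1–3 apply also to $(Z_0,A_0)$, whose data we mark with a subscript 0. We obtain an isometry $\operatorname{Pic}X\to\operatorname{Pic}X_0$ taking $h,\nu^*H$ to $h_0,\nu_0^*H_0$, and an equivariant isometry $T\to T_0$. The maps they induce on the discriminant groups $\mathbb Z/5$ agree up to sign. After changing the sign of the second isometry if necessary, they glue to an equivariant isometry
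$$\Phi:H^2(X,\mathbb Z)\to H^2(X_0,\mathbb Z).$$
It is a Hodge isometry, since $H^{2,0}$ is the $\zeta$-eigenspace on both sides.

The classes $\nu^*H$ and $\nu_0^*H_0$ are nef and big. Hence, after composing with reflections in exceptional curves of $\nu_0$, the map $\Phi$ preserves the ample cones. These reflections commute with $g_0$, fix $\nu_0^*H_0$, and change $h_0$ only by exceptional curves.

By the Torelli theorem, $\Phi$ comes from an equivariant isomorphism $X\simeq X_0$. The exceptional curves are exactly the curves orthogonal to $\nu^*H$. So this isomorphism descends to $S\simeq S_0$, with $H\sim H_0$, and then to $Z\simeq Z_0$. Finally, the kernel of $\pi^*$ on the class group is generated by $K_Z$. Thus $A-A_0$ is linearly equivalent to a multiple of $K_Z$. $\square$

The Main Theorem (4) follows from (3.4) and (5.1). The Main Theorem (2) follows from (2.1) and (4.3) when $V\ne600$, and from (5.1), (1.2) and (1.3) when $V=600$. This completes the proof of the Main Theorem.

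## References

[ABR] S. Altınok, G. Brown, M. Reid, *Fano 3-folds, K3 surfaces and graded rings*, Contemp. Math. 314 (2002).

[Bi] C. Birkar, *Geometry of polarised varieties*, Publ. Math. IHÉS 137 (2023).

[Bie1] P. Bie, *Explicit effective birationality for singular surfaces*, arXiv:2508.18237.

[Bie2] P. Bie, *Sharp volume bounds in Picard rank one and polynomial bounds for log Calabi–Yau surfaces*, arXiv:2609.23763.

[Bl] R. Blache, *The structure of l.c. surfaces of Kodaira dimension zero, I*, J. Algebraic Geom. 4 (1995).

[Br] G. Brown, *A database of polarized K3 surfaces*, Experiment. Math. 16 (2007).

[E] M. Enokizono, *An integral version of Zariski decompositions on normal surfaces*, arXiv:2007.06519.

[ETW1] L. Esser, B. Totaro, C. Wang, *Varieties of general type with doubly exponential asymptotics*, arXiv:2109.13383.

[ETW2] L. Esser, B. Totaro, C. Wang, *Calabi–Yau varieties of large index*, arXiv:2209.04597.

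[H] D. Huybrechts, *Lectures on K3 Surfaces*, Cambridge Univ. Press, 2016.

[J] C. Jiang, *On birational geometry of minimal threefolds with numerically trivial canonical divisors*, Math. Ann. 365 (2016).

[Kol] J. Kollár, *Singularities of the Minimal Model Program*, Cambridge Univ. Press, 2013.

[Kon] S. Kondō, *Automorphisms of algebraic K3 surfaces which act trivially on Picard groups*, J. Math. Soc. Japan 44 (1992).

[OZ1] K. Oguiso, D.-Q. Zhang, *On the complete classification of extremal log Enriques surfaces*, Math. Z. 231 (1999).

[OZ2] K. Oguiso, D.-Q. Zhang, *On Vorontsov's theorem on K3 surfaces with non-symplectic group actions*, Proc. Amer. Math. Soc. 128 (2000).

[R] I. Reider, *Vector bundles of rank 2 and linear systems on algebraic surfaces*, Ann. of Math. 127 (1988).

[S] F. Sakai, *Reider–Serrano's method on normal surfaces*, Lecture Notes in Math. 1417 (1990).

[Z] D.-Q. Zhang, *Logarithmic Enriques surfaces*, J. Math. Kyoto Univ. 31 (1991).

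[Zhu] M. Zhu, *On explicit birational geometry for polarised varieties*, arXiv:2303.12292.
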